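\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Valuations of weighted Catalan numbers by repeated squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Postnikov and Sagan, Gao and Gu showed that weighted Catalan numbers have the same $2$-adic valuations as the Catalan numbers when the finite differences of the weight are divisible by suitable powers of $2$. We give a short proof of their theorem, under weaker hypotheses, by applying the Cayley--Hamilton identity to a product of $2\times2$ matrices. A variation of the argument repairs a conjecture of Gao and Gu that was recently disproved, and recovers An's theorem on polynomial weights.
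\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Catalan number $C_n=\binom{2n}{n}/(n+1)$ counts the \emph{Dyck paths} of semilength $n$: the paths from $(0,0)$ to $(2n,0)$ with steps $(1,1)$ and $(1,-1)$ that never pass below the horizontal axis. This paper concerns the power of $2$ that divides a weighted version of this count.

\begin{definition}
Let $b:\Z_{\geq0}\to\Z$. Give each up-step starting at height $x$ the weight $b(x)$, and give a Dyck path the product of the weights of its up-steps. The \emph{weighted Catalan number} $C_n^b$ is the total weight of the Dyck paths of semilength $n$.
\end{definition}

The constant weight $1$ gives $C_n$, and the weight $(2x+1)^2$ counts combinatorial types of plane Morse links (see \cite{PS}). Write $(Sb)(x)=b(x+1)$ and $\Delta=S-1$. We use the classical continued fraction for weighted paths \cite{Flajolet} in the following form.

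\begin{proposition}\label{prop:genfunc}
The series $G_x=\sum_{n\geq0}C_n^{S^xb}\,t^{n+1}$, for $x\geq0$, satisfy
\[G_x=\frac{t}{1-b(x)G_{x+1}}.\]
\end{proposition}
\begin{proof}
A Dyck path is a sequence of arches, each made of an up-step, a raised Dyck path and a down-step. Under the weight $S^xb$, one arch has generating function $b(x)G_{x+1}$.
\end{proof}

Let $\xi_2(m)$ be the exponent of $2$ in $m$, with $\xi_2(0)=\infty$, and let $s_2(m)$ be the number of ones in the binary expansion of $m$. Legendre's formula $\xi_2(m!)=m-s_2(m)$ and the equality $s_2(2n)=s_2(n)$ give
\begin{equation}\label{eq:catalan}
\xi_2(C_n)=s_2(n+1)-1.
\end{equation}
Deutsch and Sagan \cite{DS} explained \eqref{eq:catalan} through a group action on binary trees. Postnikov and Sagan \cite{PS} used that action to prove $\xi_2(C_n^b)=\xi_2(C_n)$ when $b(0)$ is odd and $2^{j+1}\mid\Delta^jb$ for all $j\geq1$. Gao and Gu weakened the hypothesis as follows.

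\begin{theorem}[{\cite[Theorem 2.1]{GG}}]\label{thm:GG}
Suppose that $b:\Z_{\geq0}\to\Z$ satisfies
\begin{enumerate}
\item $b(0)$ is odd,
\item $4\mid(\Delta b)(x)$ for all $x\geq0$,
\item $2^j\mid(\Delta^jb)(x)$ for all $j\geq2$ and $x\geq0$.
\end{enumerate}
Then $\xi_2(C_n^b)=\xi_2(C_n)=s_2(n+1)-1$ for all $n\geq0$.
\end{theorem}

Their proof describes the smallest orbits of trees, computes the parity of the average weight of an orbit by a recursion on all of its finite differences, and counts the fibers of a reduction map on orbits. For polynomial weights, An \cite{An} proved a necessary and sufficient condition conjectured by Konvalinka \cite{Konvalinka}, by an argument that \cite{GG} describes as computational. Gao and Gu also conjectured an extension of Theorem~\ref{thm:GG}, to which Inagaki and Pramatarova \cite{IP} recently found counterexamples.

In Section~\ref{sec:thm} we prove a stronger form of Theorem~\ref{thm:GG} from Proposition~\ref{prop:genfunc}, formula \eqref{eq:catalan} and the Cayley--Hamilton identity for $2\times2$ matrices. No trees or orbits appear, and finite differences are used only once, to check our hypothesis. Section~\ref{sec:generalization}, which is not needed for that proof, gives a corrected form of the conjecture.

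The tools are old. The matrix form of convergents is standard, and for constant weights our recurrences are doubling formulas of the kind found by Lucas \cite{Lucas}. The closest use of such tools that we know is by Han and Hu \cite{HH} and Wu \cite{Wu}. They determine certain continued fractions with automatic coefficients modulo $4$, by induction along convergents of index near $2^k$. Here the modulus has to vary with the coefficient, and we arrange this by working in a suitable ring of power series.

\section{The main theorem}\label{sec:thm}

\begin{theorem}\label{thm:main}
Suppose that $b:\Z_{\geq0}\to\Z$ satisfies
\begin{enumerate}
\item $b(x)$ is odd for all $x\geq0$,
\item $b(0)\equiv b(1)\pmod 4$,
\item $b(x+2^k)\equiv b(x)\pmod{2^{k+1}}$ for all $k\geq1$ and $x\geq0$.
\end{enumerate}
Then $\xi_2(C_n^b)=\xi_2(C_n)=s_2(n+1)-1$ for all $n\geq0$.
\end{theorem}

The first $2^k$ levels of the continued fraction are encoded by a matrix. By condition (3), doubling the number of levels squares this matrix, up to an error too divisible by $2$ to matter. The resulting recurrence does not involve $b$, so we may replace $b$ by the constant weight $1$.

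We first check that Theorem~\ref{thm:main} contains Theorem~\ref{thm:GG}.

\begin{lemma}\label{lem:hypotheses}
The hypotheses of Theorem~\ref{thm:GG} imply those of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Conditions (1) and (2) are immediate. Expanding $S^{2^k}=(1+\Delta)^{2^k}$ gives
\begin{equation}\label{eq:newton}
b(x+2^k)-b(x)=2^k\sum_{j=1}^{2^k}\binom{2^k-1}{j-1}\frac{(\Delta^jb)(x)}{j}.
\end{equation}
Each $(\Delta^jb)(x)$ here is divisible by $2^j$, and $j>\xi_2(j)$. So every term of the sum has positive $2$-adic valuation, which proves (3).
\end{proof}

\subsection{A ring of power series}\label{subsec:ring}

Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator, and put
\[R=\Big\{\sum_{m\geq0}a_mt^m \;:\; a_m\in2^{s_2(m)}\Z_{(2)}\text{ for all }m\Big\}.\]
Thus two series agree modulo $2R$ when, for every $m$, their coefficients of $t^m$ agree modulo $2^{s_2(m)+1}$. (By Legendre's formula, $R$ is the classical ring of Hurwitz series over $\Z_{(2)}$ in the variable $2t$.)

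\begin{lemma}\label{lem:ring}
The set $R$ is a ring, and its elements with odd constant term are units. For $k\geq1$, a polynomial of degree at most $2^k$ with all coefficients divisible by $2^{k+1}$ lies in $2R$.
\end{lemma}
\begin{proof}
Closure under products follows from $s_2(i+j)\leq s_2(i)+s_2(j)$. If $u$ is odd and $g\in R$ has no constant term, then $u(1-g)$ has the inverse $u^{-1}(1+g+g^2+\dotsb)\in R$. The last statement holds because $s_2(m)\leq k$ for $m\leq2^k$.
\end{proof}

\subsection{Convergents and matrices}\label{subsec:matrices}

For a weight $b$ with odd values, and for $x\geq0$ and $k\geq1$, define
\[A_x=\begin{pmatrix}0&t\\-b(x)&1\end{pmatrix},\qquad
M_k=A_0A_1\dotsm A_{2^k-1}=\begin{pmatrix}P_k&*\\Q_k&*\end{pmatrix},\]
and let $T_k$ and $D_k$ be the trace and determinant of $M_k$. Then $D_k=b(0)\dotsm b(2^k-1)\,t^{2^k}$. Since
\begin{equation}\label{eq:pair}
A_xA_{x+1}=\begin{pmatrix}-b(x+1)t&t\\-b(x+1)&1-b(x)t\end{pmatrix},
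\end{equation}
the entries of $M_k$ have degree at most $2^{k-1}$.

\begin{lemma}\label{lem:convergent}
The constant term of $Q_k$ is odd, and $P_k/Q_k\equiv\sum_{n\geq0}C_n^bt^{n+1}\pmod{t^{2^k}}$.
\end{lemma}
\begin{proof}
Let $N=2^k$. The column $(P_k,Q_k)$ is obtained from $(0,-b(N-1))$ by applying $A_{N-2},\dotsc,A_0$ in turn, and $A_x$ sends $(P,Q)$ to $(tQ,\,Q-b(x)P)$. The constant terms therefore remain $0$ and $-b(N-1)$, while the ratio $z=P/Q$ becomes $t/(1-b(x)z)$. By Proposition~\ref{prop:genfunc}, if $z\equiv G_{x+1}\pmod{t^i}$, then the new ratio is congruent to $G_x$ modulo $t^{i+1}$. We start from $0\equiv G_{N-1}\pmod t$, so we end with $P_k/Q_k\equiv G_0\pmod{t^N}$.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $k$ that $T_k$, $Q_k$ and $2P_k$ lie in $R$, and that their classes modulo $2R$ are the same for all weights $b$ satisfying (1)--(3).

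Conditions (1) and (2) give $b(0)+b(1)\equiv2\pmod4$. So by \eqref{eq:pair},
\[T_1\equiv1+2t,\qquad Q_1\equiv1,\qquad 2P_1\equiv2t\pmod{2R}.\]

For the inductive step, condition (3) says that $A_{x+2^k}\equiv A_x\pmod{2^{k+1}}$. Hence the entries of $M_{k+1}-M_k^2$ are divisible by $2^{k+1}$. They have degree at most $2^k$, so they lie in $2R$ by Lemma~\ref{lem:ring}. The Cayley--Hamilton identity gives $M_k^2=T_kM_k-D_kI$, and $2D_k\equiv2t^{2^k}\pmod{2R}$ by (1). Reading off the trace and the first column, we obtain
\begin{equation}\label{eq:doubling}
T_{k+1}\equiv T_k^2-2t^{2^k},\qquad
Q_{k+1}\equiv T_kQ_k,\qquad
2P_{k+1}\equiv T_k\cdot2P_k-2t^{2^k}\pmod{2R}.
\end{equation}
These formulas do not involve $b$, and $2t^{2^k}\in R$. This completes the induction.

By Lemmas~\ref{lem:ring} and~\ref{lem:convergent}, $Q_k$ is a unit of $R$. Thus the class of $2P_k/Q_k$ modulo $2R$ is the same for $b$ as for the constant weight $1$, which also satisfies (1)--(3). Given $n$, choose $k$ with $2^k>n+1$ and compare the coefficients of $t^{n+1}$ using Lemma~\ref{lem:convergent}. We get
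\[2C_n^b\equiv2C_n\pmod{2^{s_2(n+1)+1}}.\]
Since $\xi_2(2C_n)=s_2(n+1)$ by \eqref{eq:catalan}, the theorem follows.
\end{proof}

Together with Lemma~\ref{lem:hypotheses}, this proves Theorem~\ref{thm:GG}.

\begin{remark}
Theorem~\ref{thm:main} is strictly stronger. The proof of Lemma~\ref{lem:hypotheses} shows that the modulus $2^j$ in Theorem~\ref{thm:GG} can be lowered to $2^{\xi_2(j)+1}$. For example, $b(x)=1+4\binom{x}{3}$ is now allowed, although $\Delta^3b=4$.
\end{remark}

\begin{remark}
Condition (2) was used only to compute $T_1$. If (1) and (3) hold but (2) fails, then $T_1\equiv1\pmod{2R}$, and the same proof gives $C_n^b\equiv C_n^a\pmod{2^{s_2(n+1)}}$ for the weight $a(x)=(-1)^x$. For $a$ we have $G_2=G_0$, so Proposition~\ref{prop:genfunc} gives $(G_0-t)^2+(G_0-t)=t^2$, that is, $G_0=t+\sum_{j\geq0}(-1)^jC_jt^{2j+2}$. Hence $\xi_2(C_n^b)=\xi_2(C_n)$ for odd $n$, and $\xi_2(C_n^b)>\xi_2(C_n)$ for even $n\geq2$. This recovers the refinement noted at the end of the proof in \cite{GG}.
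\end{remark}

\section{Generalizations to other weights}\label{sec:generalization}

Gao and Gu \cite[Conjecture 2.14]{GG} proposed that $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n$ whenever $b(0)$ is odd, $b(0)\equiv b(1)\pmod4$, and
\begin{equation}\label{eq:factorial}
2^{j-s_2(j)}\mid(\Delta^jb)(x)\quad\text{for all $j\geq2$ and $x\geq0$}.
\end{equation}
The counterexamples in \cite{IP} fail at $n=4$. We show that this is the only obstruction. For that we need to allow slightly more in condition (3).

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} remains true if (3) is replaced by the following condition: for each $k\geq1$ there is $e_k\in\{0,1\}$ such that $b(x+2^k)\equiv b(x)+e_k2^k\pmod{2^{k+1}}$ for all $x\geq0$.
\end{theorem}
\begin{proof}
Condition (3) served only to prove \eqref{eq:doubling}. For that it is enough that the trace, the lower left entry and twice the upper left entry of $M_{k+1}-M_k^2$ lie in $2R$. We have seen this when $e_k=0$, so suppose that $e_k=1$. Put $N=2^k$ and
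\[A=\begin{pmatrix}0&t\\1&1\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad W_N=\sum_{j=0}^{N-1}A^jEA^{N-1-j}.\]
We have $A_x\equiv A\pmod2$ and $A_{x+N}\equiv A_x+NE\pmod{2N}$. As $2N\mid N^2$, expanding the product $A_N\dotsm A_{2N-1}$ gives $M_{k+1}-M_k^2\equiv NA^NW_N\pmod{2N}$.

Modulo $2$ we have $A^2\equiv A+tI$ and $W_2=AE+EA\equiv E+tI$. Using $W_{2N}=A^NW_N+W_NA^N$, induction on $k$ gives $A^N\equiv A+pI$ and $W_N\equiv E+tI$, where $p=\sum_{i=0}^{k-1}t^{2^i}$. Therefore
\[M_{k+1}-M_k^2\equiv N\begin{pmatrix}t(1+p)&t^2\\1+t+p&t(1+p)\end{pmatrix}\pmod{2N}.\]
The trace and twice the upper left entry are divisible by $2N$, so Lemma~\ref{lem:ring} puts them in $2R$. By the same lemma, the lower left entry is congruent modulo $2R$ to $N+N\sum_{i=1}^{k-1}t^{2^i}$. This lies in $2R$, because $N$ is even and $4\mid N$ whenever the sum is nonempty.
\end{proof}

\begin{corollary}\label{cor:conjecture}
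Let $b:\Z_{\geq0}\to\Z$ satisfy \eqref{eq:factorial}. Then $\xi_2(C_n^b)=\xi_2(C_n)$ for all $n\geq0$ if and only if
\[b(0)\text{ is odd},\qquad b(0)\equiv b(1)\pmod4,\qquad b(2)\equiv b(3)\pmod4.\]
\end{corollary}
\begin{proof}
Write $b_i=b(i)$. Since $C_1^b=b_0$ and $C_2^b=b_0(b_0+b_1)$, the first two conditions are equivalent to the cases $n=1,2$. Assume that they hold. Since $\Delta^2b$ is even, all values of $b$ are then odd, and
\[C_4^b=b_0(b_0+b_1)^3+b_0b_1b_2(2b_0+2b_1+b_2+b_3)\equiv b_0b_1b_2(b_2+b_3)\pmod4.\]
As $C_4=14$, the third condition is equivalent to the case $n=4$. This proves necessity.

Now assume all three conditions. Then $(\Delta^3b)(0)\equiv2b_0-2b_2\equiv0\pmod4$, and since $8\mid\Delta^4b$ we get $4\mid\Delta^3b$ everywhere. By \eqref{eq:factorial} and Legendre's formula, $j!$ divides $\Delta^jb$ in $\Z_{(2)}$. So in this ring
\[j\mid\Delta^jb\quad\text{and}\quad 2j\mid\Delta^{j+1}b\qquad\text{for all }j\geq1.\]
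Indeed, $2j\mid(j+1)!$ unless $j=2$, and that case was just treated. Apply \eqref{eq:newton} to $b$ and to $\Delta b$. It shows that the function $b(x+2^k)-b(x)$ is divisible by $2^k$ and that its first difference is divisible by $2^{k+1}$. Hence Theorem~\ref{thm:general} applies.
\end{proof}

Every polynomial $b(x)=c_0+c_1x+\dotsb+c_dx^d\in\Z[x]$ satisfies \eqref{eq:factorial}, and
\[b(3)-b(2)\equiv b(1)-b(0)+2(c_3+c_5+\dotsb)\pmod4.\]
So for polynomials the criterion says that $c_0$ is odd, $4\mid c_1+\dotsb+c_d$, and $2\mid c_3+c_5+\dotsb$. This is Konvalinka's conjecture, first proved by An \cite{An}. According to \cite{IP}, An's thesis also contains a generalization of that statement. We have not seen the thesis, and Corollary~\ref{cor:conjecture} may overlap with it.

\end{document}
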